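\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bal}{Bal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}

\begin{document}

\title{All asymptotic zero distributions of multiple orthogonal polynomials on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all weak limit points of the zero distributions of type II multiple orthogonal polynomials for regular measures on arbitrary, possibly overlapping, real intervals. A conjugation invariant probability measure $\nu$ occurs if and only if, on each interval, it dominates the equilibrium measure of the appropriate mass in the external field generated by $\nu$ itself. The theorems of Erd\H{o}s-Tur\'an and Gonchar-Rakhmanov are special cases. On a common interval all these measures occur for generic entire weights. We also construct an AT system whose limiting zero distribution has a gap and for which Markov's theorem fails.
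\end{abstract}

\section{Introduction and main results}

This paper answers the question which measures can appear as asymptotic zero distributions of multiple orthogonal polynomials on the real line. For a single regular measure on an interval only the arcsine distribution appears \cite{ET,StT}. For several measures the known results depend on special structure. Neuschel and Van Assche \cite{NVA} found the distribution for Jacobi-Pi\~neiro and multiple Laguerre polynomials from their explicit recurrence coefficients; see \cite{CCVA,MMP,VA,KLS} for related work on explicit families. Gonchar and Rakhmanov \cite{GR} treated Angelesco systems, whose supports do not overlap. For overlapping supports there are results for Nikishin systems and their generalizations, in which the ratios of the weights are Cauchy transforms or are otherwise tied together by analytic continuation \cite{NS,GRS,Apt,AL,Rak}. We assume no relation between the measures and no condition on the position of their supports.

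Let each of $E_1,\ldots,E_r\subset[-1,1]$ be a finite union of nondegenerate compact intervals. For a finite positive measure $\mu$ on such a set $E$ we put
\[ M_m(\mu)=\sup\Bigl\{ \|p\|_E^2 \Big/ \int p^2\,d\mu \ :\ p\neq0 \text{ real},\ \deg p\le m \Bigr\}, \]
where $\|\cdot\|_E$ is the supremum norm. We call $\mu$ \emph{regular on $E$} if $M_m(\mu)^{1/m}\to1$. This is the class $\mathbf{Reg}$ of measures with support $E$ \cite[Ch.~3]{StT}, and it contains every measure whose density is positive almost everywhere on $E$. Lebesgue measure satisfies $M_m\le C(m+1)^2$. Observe that $\|p\|_E\le M_m(\mu)\int|p|\,d\mu$.

Given measures $\mu_j$ on $E_j$ and a multi-index $\vec n=(n_1,\ldots,n_r)$ with sum $|\vec n|$, a type II multiple orthogonal polynomial is a real polynomial $P_{\vec n}\neq0$ of degree at most $|\vec n|$ with
\begin{equation}\label{orth}
 \int P_{\vec n}(x)x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le r.
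\end{equation}
If every solution has degree $|\vec n|$, the multi-index is called normal and we take $P_{\vec n}$ monic. A system is perfect if all multi-indices are normal. The zero distribution $\nu(P_{\vec n})$ is the probability measure on the Riemann sphere $\Cb$ with mass $1/|\vec n|$ at each zero and the remaining mass at $\infty$. Throughout, $\Lambda$ is a fixed sequence of multi-indices with
\[ |\vec n|\to\infty,\qquad n_j/|\vec n|\to q_j>0 . \]
The diagonal multi-indices of \cite{NVA} correspond to $q_j=1/r$.

For a finite positive measure $\nu$ on $\Cb$, with total mass $|\nu|$, we use the potential
\[ U^\nu(x)=\int\log\frac{\max(1,|z|)}{|x-z|}\,d\nu(z), \]
the integrand being $0$ at $z=\infty$. If $\nu$ has compact support in $\C$, this is the usual logarithmic potential plus a constant. Let $I(\eta)$ be the logarithmic energy, and let $\omega[\nu;E,q]$ be the unique minimizer of
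\[ I(\eta)+2\int U^\nu\,d\eta \]
among the positive measures $\eta$ of mass $q$ on $E$ \cite[Thm.~I.1.3]{ST}. We write $\omega_j[\nu]=\omega[\nu;E_j,q_j]$. A probability measure $\nu$ on $\Cb$ is called \emph{admissible} if it is symmetric with respect to $\R$ and
\begin{equation}\label{adm}
 \omega_j[\nu]\le\nu,\qquad 1\le j\le r.
\end{equation}
Our main result is proved in Sections \ref{sec:a}--\ref{sec:b}.

\begin{theorem}\label{thm:main}
\textup{(a)} If each $\mu_j$ is regular on $E_j$, then every weak limit point of $\nu(P_{\vec n})$, $\vec n\in\Lambda$, is admissible.

\textup{(b)} There is a perfect system of measures $\mu_j$, regular on $E_j$, for which every admissible measure is a weak limit point of $\nu(P_{\vec n})$, $\vec n\in\Lambda$.
\end{theorem}

Thus \eqref{adm} is all that can be said about the zero distribution for general regular measures. In particular, all regular systems on $E_1,\ldots,E_r$ share one limit if and only if there is only one admissible measure.

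If the measures $\omega_j[\nu]$ are mutually singular, then \eqref{adm} and $\sum q_j=1$ force
\begin{equation}\label{ang}
 \nu=\omega_1[\nu]+\cdots+\omega_r[\nu].
\end{equation}
These are the vector equilibrium conditions for an Angelesco system, and they have at most one solution (Lemma \ref{lem:unique}). This gives the following corollary. Case (i) contains the theorem of Gonchar and Rakhmanov, and for $r=1$ that of Erd\H{o}s and Tur\'an. In case (ii) one support lies inside the other and the measures are still unrelated.

\begin{corollary}\label{cor}
Suppose that \textup{(i)} the sets $E_j$ have pairwise disjoint interiors, or \textup{(ii)} $r=2$, $q_1=q_2=1/2$, $E_1=[-1,1]$ and $E_2$ is an interval of length less than $1/32$. Then for all regular measures $\nu(P_{\vec n})$ converges along $\Lambda$ to the solution of \eqref{ang}.
\end{corollary}

At the other extreme all the sets coincide, as they do for Jacobi-Pi\~neiro polynomials. The admissible measures can then be listed, and they already occur for entire weights. Let $q=\max_j q_j$. For a positive measure $\beta$ of mass $1-q$ on $\Cb$, let $\eta_\beta$ minimize $I(\eta)+\int U^\beta\,d\eta$ among the positive measures of mass $q$ on $[-1,1]$. The next result is proved in Section \ref{sec:entire}.

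\begin{theorem}\label{thm:entire}
Let $r\ge2$ and $E_1=\cdots=E_r=[-1,1]$. The admissible measures are exactly the measures $\beta+\eta_\beta$, where $\beta$ is any symmetric positive measure of mass $1-q$ on $\Cb$. Among the $r$-tuples of real entire weights that are positive on $[-1,1]$, there is a dense $G_\delta$ set of perfect systems for which all these measures are limit points of $\nu(P_{\vec n})$, $\vec n\in\Lambda$.
\end{theorem}

So on the diagonal a proportion $1-1/r$ of the zeros can be anywhere in the plane, and they determine the distribution of the others. The Jacobi-Pi\~neiro distribution of \cite{NVA} corresponds to one choice of $\beta$.

Jacobi-Pi\~neiro weights form an AT system. This means that for every multi-index a combination $\sum p_jw_j$ of the weights, with polynomials $p_j$ of degree less than $n_j$ that are not all zero, has fewer than $|\vec n|$ zeros in the interval. All multi-indices are then normal and all zeros of $P_{\vec n}$ lie in the interval \cite{NS}. Nikishin systems also have this property \cite{FL}, and their diagonal Hermite-Pad\'e approximants converge outside the interval \cite{BL}. In Section \ref{sec:AT} we show that the AT property alone implies neither this convergence nor that the limiting zero distribution fills the interval.

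\begin{theorem}\label{thm:AT}
There is a meromorphic function $f$ on $\C$, positive on $[0,1]$, such that $(1,f)$ is an AT system on $[0,1]$ and the following holds for $d\mu_1=dx$, $d\mu_2=f\,dx$. Along a sequence of integers $n$, the measures $\nu(P_{(n,n)})$ converge to
\begin{equation}\label{ATlimit}
 \frac12\,\delta_1+\frac{3}{4\pi}\sqrt{\frac{8/9-x}{x}}\;\frac{\mathbf 1_{[0,8/9]}(x)}{1-x}\,dx,
\end{equation}
and the type II Hermite-Pad\'e approximants to $\int_0^1 (z-x)^{-1}dx$ tend to $\infty$ on a disk disjoint from $[0,1]$.
\end{theorem}

Several classical ideas enter the proofs. Part (a) of Theorem \ref{thm:main} rests on a separation argument of the kind used in Markov's $L$-problem of moments \cite{KN}. In part (b) we use the optimal designs of Kiefer and Wolfowitz \cite{KW}; see \cite{BBLW} for their role in potential theory. Building an example by successive small perturbations is a familiar device for Pad\'e approximants \cite{Wal,Sta}. The main difficulty in (b) is that one polynomial has to serve all $r$ measures while these remain regular at every degree. It is overcome by the balayage construction in Section \ref{sec:bal}.

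\section{Equilibrium measures and normal multi-indices}\label{sec:prelim}

In this section $E\subset[-1,1]$ is a finite union of nondegenerate compact intervals.

\begin{lemma}\label{lem:min}
Let $\tau_k\to\tau$ weakly on $\Cb$. Then $U^{\tau_k}\to U^\tau$ in $L^1(E,dx)$, and $\liminf U^{\tau_k}(x_k)\ge U^\tau(x)$ if $x_k\to x$. Moreover, $\min_EU^\tau$ equals the essential infimum of $U^\tau$ on $E$, and $\min_EU^{\tau_k}\to\min_EU^\tau$.
\end{lemma}

\begin{proof}
The kernel is lower semicontinuous, and it is a continuous function of $z\in\Cb$ with values in $L^1(E)$. This gives the first two claims. The mean of the kernel over $[x,x+h]$ or $[x-h,x]$ exceeds its value at $x$ by at most an absolute constant, and tends to that value as $h\to0$. By Fatou's lemma the essential infimum is at most $U^\tau(x)$ for each $x\in E$. The last claim follows from the first three.
\end{proof}

By this lemma the Frostman conditions \cite[Thms.~I.1.3, I.3.3]{ST} take the following form. A positive measure $\eta$ of mass $q$ on $E$ equals $\omega[\nu;E,q]$ if and only if
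\begin{equation}\label{frost}
 U^{\nu+\eta}(x)=\min_E U^{\nu+\eta},\qquad x\in\supp\eta.
\end{equation}
Lemma \ref{lem:min} also shows that \eqref{frost} is preserved under weak limits of the pair $(\nu,\eta)$. Observe that $\eta=\eta_\beta$ if and only if \eqref{frost} holds on $[-1,1]$ with $\nu=\beta+\eta$.

\begin{lemma}\label{lem:unique}
Equation \eqref{ang} has at most one solution.
\end{lemma}

\begin{proof}
Let $\nu=\sum\omega_j$ and $\nu'=\sum\omega_j'$ be solutions. By \eqref{frost},
\[ \int U^{\nu+\omega_j}\,d(\omega_j-\omega_j')\le0,\qquad \int U^{\nu'+\omega_j'}\,d(\omega_j'-\omega_j)\le0. \]
Adding these inequalities for all $j$ gives $I(\nu-\nu')+\sum_jI(\omega_j-\omega_j')\le0$. The energy is positive definite on signed measures of mass zero, so $\nu=\nu'$.
\end{proof}

Put $N=|\vec n|$. The multi-index $\vec n$ is normal if and only if the $N\times N$ determinant of the moments $\int x^{k+l}d\mu_j$, with $k<n_j$ and $l<N$, is nonzero. In that case $P_{\vec n}$ depends continuously on the moments.

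\begin{lemma}\label{lem:normal}
Let $P$ be a monic real polynomial of degree $|\vec n|$ that satisfies \eqref{orth}. There are arbitrarily small polynomials $g_j$ of degree less than $2|\vec n|$ such that, for the measures $\mu_j+g_j\,dx|_{E_j}$, the multi-index $\vec n$ is normal and $P$ still satisfies \eqref{orth}.
\end{lemma}

\begin{proof}
Consider the real vector space of $r$-tuples of linear functionals $L_j$ on the polynomials of degree less than $2N$ such that $L_j(x^kP)=0$ for $k<n_j$. Each functional is represented by a polynomial density on $E_j$. So it suffices to show that the determinant does not vanish identically on this space, or equivalently on its complexification.

Factor $P=P_1\cdots P_r$ over $\C$ with $\deg P_j=n_j$, and let $L_j(p)=\oint p/(P_1\cdots P_j)\,dz$ over a large circle. If $L_j(x^kp)=0$ for all $j$ and $k<n_j$, then $p$ is divisible by $P_1$, then by $P_1P_2$, and finally by $P$. Hence $p=0$ if $\deg p<N$.
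\end{proof}

In particular, for each $\vec n$ the determinant is a nonzero polynomial in the moments.

\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}

We compare the zeros of $P_{\vec n}$ with those of an $L^1$ extremal polynomial. Zeros are counted with multiplicity.

\begin{lemma}\label{lem:sep}
Let $\mu$ be a positive measure with infinite compact support in $\R$. Let $P\ne0$ be a real polynomial with $\int Pp\,d\mu=0$ whenever $\deg p<n$. Let $T$ minimize $\int|TP|\,d\mu$ among the real monic polynomials of degree $n$. Then in any compact interval $T$ has at most two more zeros than $P$.
\end{lemma}

\begin{proof}
Put $dm=|P|\,d\mu$ and $s=\sign P$. By the Hahn-Banach theorem there is a function $t$ with $|t|\le1$, equal to $\sign T$ where $T\ne0$, which is orthogonal in $L^2(m)$ to the polynomials of degree less than $n$. By hypothesis $s$ has the same orthogonality property.

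Let $A$ and $Z$ be the monic factors of $T$ and $P$ formed with their zeros in $[a,b]$, and suppose that $\deg A\ge\deg Z+3$. Consider
\[ p=\frac TA\,Z\,(x-a)^{\epsilon_1}(x-b)^{\epsilon_2},\qquad \epsilon_1,\epsilon_2\in\{0,1\}, \]
with $\deg A+\deg Z+\epsilon_1+\epsilon_2$ even. Then $\deg p<n$. Outside $[a,b]$ we have $pT\ge0$, and $p$ vanishes at the zeros of $T$ there. On $[a,b]$ the product $pP$ does not change sign, and the two possible choices of $(\epsilon_1,\epsilon_2)$ give opposite signs. Label them so that $\pm p_\pm P\ge0$ on $[a,b]$.

Then $(t\pm s)p_\pm\ge0$ $m$-almost everywhere, and the integral with respect to $m$ is zero. So outside a finite set we have both $t=-s$ and $t=s$ $m$-almost everywhere. This is impossible, because $m$ has infinite support.
\end{proof}

Part (a) follows by applying the next result to each $\mu_j$.

\begin{proposition}\label{prop:nec}
Let $\mu$ be regular on $E$. For $N$ in an infinite set, let $P_N\neq0$ be a real polynomial of degree at most $N$ which is orthogonal with respect to $\mu$ to the polynomials of degree less than $n_N$. If $n_N/N\to q>0$ and $\nu(P_N)\to\nu$, then $\omega[\nu;E,q]\le\nu$.
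\end{proposition}

\begin{proof}
Write $\omega=\omega[\nu;E,q]$, and let $T_N$ be the extremal polynomial of degree $n_N$ from Lemma \ref{lem:sep}. Its zeros lie in $[-1,1]$, since projecting a zero onto this interval would decrease the integral. Let $\eta$ be a limit point of the zero counting measures of $T_N$, divided by $N$.

Choose monic polynomials $\tilde T_N$ of degree $n_N$ with zeros in $E$ for which the corresponding limit is $\omega$. Regularity and extremality give
\[ \|P_NT_N\|_E\le e^{o(N)}\int|P_NT_N|\,d\mu\le e^{o(N)}\|P_N\tilde T_N\|_E . \]
By Lemma \ref{lem:min} this yields $\min_EU^{\nu+\eta}\ge\min_EU^{\nu+\omega}$. By \eqref{frost} we then have $U^\eta\ge U^\omega$ on $\supp\omega$, and hence everywhere by the principle of domination \cite[Thm.~II.3.2]{ST}. The function $U^\eta-U^\omega$ is harmonic on $\Cb\setminus[-1,1]$ and vanishes at $\infty$. It is therefore zero there, and $\eta=\omega$.

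Since $\omega$ has no atoms, Lemma \ref{lem:sep} now gives $\omega([a,b])\le\nu([a,b])$ for every compact interval. Hence $\omega\le\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to show that the $\omega_j=\omega_j[\nu]$ are mutually singular for every admissible $\nu$. In case (i) this holds because they have no atoms.

In case (ii) the kernel is at least $-\log2$ for $x\in[-1,1]$, and its mean over $x$ with respect to the arcsine distribution is at most $\log2$. The second fact gives $\min_{E_1}U^{\nu+\omega_1}\le\frac32\log2$. The first fact and $\nu\ge\omega_2$ give
\[ U^{\nu+\omega_1}>\tfrac12\log32-\log2=\tfrac32\log2\quad\text{on }E_2. \]
By \eqref{frost} the support of $\omega_1$ does not meet $E_2$.
\end{proof}

\section{Balayage for admissible measures}\label{sec:bal}

If an admissible measure does not satisfy \eqref{ang}, part of its mass is not needed for \eqref{adm}. We show that this mass can be exchanged for a surplus of orthogonality conditions, for all $j$ at once.

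Let $\gamma,\delta>0$. A symmetric probability measure $\nu$ with compact support in $\C$ is called \emph{$(\gamma,\delta)$-balanced} if for each $j$ there are positive measures $\eta_j\le\nu_j\le\nu$ and a constant $c_j$ with the following properties.
\begin{enumerate}
\item[(B1)] $\eta_j$ lives on $E_j$, $\nu-\nu_j$ lives on $\R$, and $\nu$ has no atoms on $\supp\eta_j$.
\item[(B2)] $U^{\nu_j+\eta_j}\ge c_j-\gamma$ on $E_j$, and $U^{\nu_j+\eta_j}\le c_j+\gamma$ holds $\eta_j$-almost everywhere.
\item[(B3)] $|\eta_j|-|\nu-\nu_j|\ge q_j+\delta$.
\end{enumerate}

\begin{proposition}\label{prop:bal}
Let $\nu$ be admissible and not a solution of \eqref{ang}, and let $\theta>0$. Then every weak neighborhood of $\nu$ contains a $(\gamma,\delta)$-balanced measure with $\gamma\le\theta\delta$.
\end{proposition}

We recall the facts about balayage that we need \cite[Ch.~IV]{Lan}, \cite[\S II.4--II.5]{ST}. Let $K\subset\R$ be compact and nonpolar. Let $\beta$ be a positive measure which either has compact support and finite energy, or has support in $\Cb\setminus K$. Its balayage $\Bal_K\beta$ is the unique measure on $K$ with finite energy and mass $|\beta|$ whose potential differs from $U^\beta$ by a constant quasi-everywhere on $K$. We have
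\[ U^\beta=U^{\Bal_K\beta}+G_K\beta+\text{const}, \]
where the Green potential $G_K\beta$ is nonnegative and decreases as $K$ grows. It vanishes quasi-everywhere on $K$. If $\supp\beta$ does not meet $K$, then $G_K\beta$ is upper semicontinuous near $K$ and vanishes on every interval contained in $K$. Balayage is linear, and $\Bal_K\Bal_{K'}=\Bal_K$ for $K\subset K'$.

\begin{lemma}\label{lem:half}
Let $K_1,\ldots,K_r\subset\R$ be compact and nonpolar, and let $\beta$ be as above with respect to their union. There are positive measures $\sigma_j'\le\sigma_j''\le\sigma$ of finite energy on this union such that $\sigma_j'$ lives on $K_j$ and
\[ |\sigma|=(1-2^{-r})|\beta|,\qquad \Bal_{K_j}(\sigma_j'+\sigma_j'')=\Bal_{K_j}\beta,\qquad 1\le j\le r. \]
\end{lemma}

\begin{proof}
We use induction, with $\sigma=0$ for $r=0$. Sweep $\beta$ onto the union and write the result as $\beta_1+\cdots+\beta_r$ with $\beta_i$ on $K_i$. Apply the induction hypothesis to $\beta_i/2$ and the sets $K_j$ with $j\ne i$, and call the resulting measures $\sigma'_{i,j}\le\sigma''_{i,j}\le\sigma_i$. Then
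\[ \sigma=\sum_i\Bigl(\frac{\beta_i}2+\sigma_i\Bigr),\qquad
 \sigma_j'=\frac{\beta_j}2+\sum_{i\ne j}\sigma_{i,j}',\qquad
 \sigma_j''=\sum_i\frac{\beta_i}2+\sum_{i\ne j}\sigma_{i,j}'' \]
have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bal}]
Write $\omega_j=\omega_j[\nu]$ and
\[ g_j=U^{\nu+\omega_j}-\min_{E_j}U^{\nu+\omega_j},\qquad K_j=\{x\in E_j:g_j(x)=0\}. \]
The set $K_j$ is compact and contains $\supp\omega_j$. The potential $U^\nu$ is bounded on $K_j$, so $\nu$ has no atoms there.

\emph{Step 1: the spare mass.}
Since \eqref{ang} fails, the $\omega_j$ are not mutually singular, so their least upper bound $\bigvee_j\omega_j\le\nu$ has mass less than $1$. By inner regularity there is a symmetric measure $\beta\ne0$ with $\beta\le\nu-\bigvee_j\omega_j$ such that, for each $j$, the support of $\beta$ is either contained in $K_j$ or disjoint from $K_j$. If the first alternative holds for some $j$, then $\beta$ has bounded potential. Put $\kappa=2^{-r}|\beta|$, and fix $\gamma_0>0$ with $12\gamma_0\le\theta\kappa$.

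\emph{Step 2: irregular points.}
If $\supp\beta\subset K_j$, put $L_j=\emptyset$. Otherwise the set $\{x\in K_j:G_{K_j}\beta(x)\ge\gamma_0\}$ is compact and polar, and we let $L_j$ be a small closed neighborhood of it in $\R$, consisting of finitely many intervals. With $K_j^*=K_j\cup L_j$ we have in both cases
\begin{equation}\label{green}
 G_{K_j^*}\beta<\gamma_0\quad\text{on }K_j.
\end{equation}
The harmonic measure of $L_j$ in the complement of $K_j^*$ tends to zero as $L_j$ shrinks to a polar set. So we can arrange that $\sum_j(\Bal_{K_j^*}\beta)(L_j)\le\kappa/2$.

Apply Lemma \ref{lem:half} to $\beta$ and the sets $K_j^*$, and let $e_j$ be the restriction of $\sigma_j'$ to $L_j\setminus K_j$. Since $\sigma_j'\le\Bal_{K_j^*}\beta$, we have $\sum_j|e_j|\le\kappa/2$.

\emph{Step 3: the new measures.}
For small $\epsilon>0$ define
\[ \nu'=\nu+\epsilon\Bigl(\sigma-\beta+\sum_ie_i\Bigr),\qquad
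 \nu_j=\nu+\epsilon(\sigma_j''-\beta+e_j),\qquad
 \eta_j=\omega_j+\epsilon(\sigma_j'-e_j). \]
Then $0\le\eta_j\le\nu_j\le\nu'$, the measure $\eta_j$ has finite energy and lives on $K_j$, and (B1) holds for $\nu'$. Put $\delta=\epsilon(\kappa-\sum_i|e_i|)\ge\epsilon\kappa/2$. From $|\sigma_j'|+|\sigma_j''|=|\beta|$ we get
\[ |\nu'|=1-\delta,\qquad |\eta_j|-|\nu'-\nu_j|=q_j+\delta. \]

Let $\rho_j=\sigma_j'+\sigma_j''$. It has the same balayage onto $K_j^*$ as $\beta$. Hence, for a suitable constant, the function $\Phi_j=U^{\nu+\omega_j-\beta+\rho_j}+\text{const}$ satisfies
\[ \Phi_j=g_j+G_{K_j^*}\rho_j-G_{K_j^*}\beta\quad\text{on }K_j. \]
So $\Phi_j=0$ quasi-everywhere on $K_j$, and $\Phi_j>-\gamma_0$ everywhere on $K_j$ by \eqref{green}. Up to a constant, $\Phi_j$ is the potential of a positive measure. It is therefore bounded below on $E_j$, and $\Phi_j>-\gamma_0$ on a neighborhood of $K_j$. On the rest of $E_j$ the function $g_j$ has a positive lower bound.

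Since $\nu_j+\eta_j=\nu+\omega_j+\epsilon(\rho_j-\beta)$, there is a constant $c_j$ with
\[ U^{\nu_j+\eta_j}-c_j=(1-\epsilon)g_j+\epsilon\Phi_j . \]
The right hand side vanishes $\eta_j$-almost everywhere, and for small $\epsilon$ it is at least $-\epsilon\gamma_0$ on $E_j$.

Finally, move the mass that $\nu'$ and the $\nu_j$ have in $\{|z|>R\}\cup\{\infty\}$ to the point $R$. This changes the potentials on $[-1,1]$ by $O(1/R)$. Then divide all measures by $1-\delta$. For small $\epsilon$ and large $R$ we obtain a $(6\epsilon\gamma_0,\delta)$-balanced measure as close to $\nu$ as we wish, and $6\epsilon\gamma_0\le\theta\delta$.
\end{proof}

\section{Polynomials with prescribed zero distribution}\label{sec:poly}

\begin{proposition}\label{prop:poly}
Let $\nu$ be $(\gamma,\delta)$-balanced and let $\mathcal U$ be a weak neighborhood of $\nu$. For every large $N$ there are a real monic polynomial $P$ of degree $N$ with $\nu(P)\in\mathcal U$ and measures $\lambda_j$ on $E_j$ such that
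\[ \lambda_j\ge dx|_{E_j},\qquad |\lambda_j|\le e^{9\gamma N},\qquad \int Px^k\,d\lambda_j=0\quad\text{for }0\le k\le(q_j+\delta/2)N. \]
\end{proposition}

\begin{proof}
All supports are compact, so we may use ordinary logarithmic potentials, after changing the constants $c_j$. We choose a large number $M$, then a small $h>0$, and then let $N\to\infty$.

\emph{Step 1: zeros and nodes.}
Divide a large real interval into cells with lengths between $h/2$ and $h$, in such a way that the endpoints of the components of all the $E_j$ are division points. Divide a cell $J$ into $K_J=2\lfloor N\nu(J)/2\rfloor$ equal parts, and give $P$ a zero at the midpoint of each part. The first $2\lfloor N\nu_j(J)/2\rfloor$ of these zeros, counted from the left, are also zeros of a monic polynomial $P_j$. To the right of each of the first $2\lfloor N\eta_j(J)/2\rfloor$ zeros, at a quarter of the length of a part, we place a \emph{node}. The nodes lie in $E_j$. Let $Y_j$ be the monic polynomial whose zeros are the nodes.

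The nonreal part of $\nu$ is shared by all the $\nu_j$. Move its points with $0<|\mathrm{Im}\,z|<h$ vertically to $|\mathrm{Im}\,z|=h$. Approximate the resulting measure weakly by conjugate pairs of points of mass $1/N$ with $|\mathrm{Im}\,z|\ge h$, and make these points zeros of $P$ and of every $P_j$. Add $O(1)$ real zeros to $P$ to make its degree $N$.

Then $P_j$ divides $P$, and $\nu(P)\in\mathcal U$ for small $h$ and large $N$. Each cell contains an even number of nodes and an even number of zeros of $P_j$. Counting the zeros and nodes to the right of a node $y$, we find that $P_j(y)Y_j'(y)>0$.

\emph{Step 2: estimates.}
We claim that for every node $y$
\begin{equation}\label{two}
 e^{-N(c_j+2\gamma)}\le P_j(y)Y_j'(y)\le\Bigl\|\frac{P_jY_j}{x-y}\Bigr\|_{E_j}\le e^{-N(c_j-2\gamma)}.
\end{equation}
The middle inequality is trivial. The last one follows from (B2) and Lemma \ref{lem:min}, because the zero counting measures, divided by $N$, tend to $\nu_j+\eta_j$ as $N\to\infty$ and then $h\to0$.

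For the first inequality choose $y'\in\supp\eta_j$ in the cell of $y$ with $U^{\nu_j+\eta_j}(y')\le c_j+\gamma$. We compare $N^{-1}\log(P_j(y)Y_j'(y))$ with $\int\log|y'-z|\,d(\nu_j+\eta_j)(z)$.
\begin{itemize}
\item For cells and nonreal points at distance more than $Mh$ from $y'$, our displacements multiply each distance by at least $1-2/M$.
\item Any other nonreal point was at distance at most $Mh$ from $y'$, and it ends up at distance at least $h$ from $y$.
\item Any other cell $J$ lies within $(M+1)h$ of $y'$. Consider the $k\le K_J$ zeros of $P_j$ in $J$, or the $k\le K_J$ nodes in $J$ different from $y$. The $i$th nearest of them is at distance at least $ih/(16K_J)$ from $y$. The product of these distances is thus at least $k!\,(h/(16K_J))^k\ge h^ke^{-CK_J}$.
\end{itemize}
Altogether, with an absolute constant $C$,
\[ \frac1N\log\bigl(P_j(y)Y_j'(y)\bigr)\ge-c_j-\gamma-\frac CM-C(\log M)\,\nu\bigl(\{|z-y'|\le(M+1)h\}\bigr)-o(1). \]
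As $\nu$ has no atoms on the compact set $\supp\eta_j$, the term containing $\nu$ tends to zero with $h$, uniformly in $y'$. This proves \eqref{two}.

\emph{Step 3: the measures.}
Let $\deg p\le\deg Y_j-2$. The identity $\sum_yp(y)/Y_j'(y)=0$ and Lagrange interpolation of $p$ at the nodes give
\[ \sum_y\kappa_yP_j(y)p(y)=0,\qquad \int_{E_j}P_jp\,dx=\sum_y\ell_yP_j(y)p(y), \]
where
\[ \kappa_y=\frac{e^{-Nc_j}}{P_j(y)Y_j'(y)},\qquad \ell_y=\int_{E_j}\frac{P_j(x)Y_j(x)\,dx}{(x-y)P_j(y)Y_j'(y)} . \]
By \eqref{two} we have $e^{-2\gamma N}\le\kappa_y\le e^{2\gamma N}$ and $|\ell_y|\le2e^{4\gamma N}$. Therefore
\[ \lambda_j=dx|_{E_j}+\sum_y\bigl(2e^{6\gamma N}\kappa_y-\ell_y\bigr)\delta_y \]
dominates $dx|_{E_j}$, has mass at most $e^{9\gamma N}$, and satisfies $\int P_jp\,d\lambda_j=0$. Now take $p=x^kP/P_j$. This is allowed for $k\le N(|\eta_j|-|\nu-\nu_j|)-O(1)$, and (B3) finishes the proof.
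\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

The measures $\lambda_j$ depend on $N$ and may be very uneven. The next result replaces them by measures that are close to prescribed ones and are controlled at every degree. Here $M_m$ always refers to the set $E_j$.

\begin{proposition}\label{prop:stage}
For each $a>0$ there is a constant $C_a$, depending only on $a$ and the sets $E_j$, with the following property. Let $\mathcal U$ be an open neighborhood of an admissible measure $\nu$, let $\mathcal V_j$ be a weak neighborhood of a positive measure $\mu_j$ on $E_j$, and let $t>0$. Then there are positive measures $\tilde\mu_j\in\mathcal V_j$ and $\sigma_j$ on $E_j$ with
\[ |\sigma_j|\le2,\qquad M_m(\sigma_j)\le C_ae^{am}\quad(m\ge1), \]
such that the system $\tilde\mu_j+t\sigma_j$ has a normal multi-index $\vec n\in\Lambda$ with $\nu(P_{\vec n})\in\mathcal U$. The size $|\vec n|$ can be taken arbitrarily large.
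\end{proposition}

\begin{proof}
\emph{Case 1: $\nu$ does not satisfy \eqref{ang}.}
Take $\theta$ small, and choose a $(\gamma,\delta)$-balanced measure in $\mathcal U$ with $\gamma\le\theta\delta$. Take $\vec n\in\Lambda$ with $N=|\vec n|$ large, and let $P$ and $\lambda_j$ be given by Proposition \ref{prop:poly}. We fix $j$ and omit it from the notation.

Put $D=\lfloor\delta N/4\rfloor$, and let $\mathcal C$ be the cone of measures $s\lambda$, where $s$ is a polynomial of degree at most $D$ that is nonnegative on $E$. Then $P$ satisfies the $j$th group of conditions in \eqref{orth} for every measure in $\mathcal C$. For large $N$ we have $|\lambda|\le e^{37\theta D}$. Since $\lambda\ge dx|_E$, it follows that
\begin{equation}\label{nik}
 \frac1{|\lambda|}\int s\,d\lambda\ge e^{-38\theta D}\|s\|_E\qquad\text{for all such }s.
\end{equation}

For $x_0\in E$ take $s(x)=(1-(x-x_0)^2/4)^{\lfloor D/2\rfloor}$. By \eqref{nik} the probability measure proportional to $s\lambda$ gives mass at most $\exp(38\theta D-b^2(D-1)/8)$ to the set $|x-x_0|\ge b$. Integrating these probability measures with respect to $d\mu(x_0)$ gives a measure $\tilde\mu\in\mathcal C$. It lies in $\mathcal V$ if $\theta$ is small and $N$ is large.

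For $1\le m\le D/2$, let $\sigma^{(m)}$ maximize the Gram determinant of $1,x,\ldots,x^m$ over the compact convex set of probability measures in $\mathcal C$. Let $K$ be the sum of the squares of its orthonormal polynomials of degree at most $m$, so that $M_m(\sigma^{(m)})=\|K\|_E$. The first variation at the maximum gives $\int K\,d\sigma\le m+1$ for every probability measure $\sigma\in\mathcal C$. We apply this with $\sigma$ proportional to $K^k\lambda$, where $k=\lfloor D/(2m)\rfloor\ge D/(4m)$. By H\"older's inequality and \eqref{nik},
\[ m+1\ge\frac{\int K^{k+1}d\lambda}{\int K^kd\lambda}\ge\Bigl(\frac1{|\lambda|}\int K^k\,d\lambda\Bigr)^{1/k}\ge e^{-152\theta m}\|K\|_E . \]
For $m>D/2$ put $\sigma^{(m)}=\lambda/|\lambda|$, so that $M_m(\sigma^{(m)})\le C(m+1)^2e^{74\theta m}$. The probability measure
\[ \sigma=\sum_{m\ge1}\frac{\sigma^{(m)}}{m(m+1)}\in\mathcal C \]
then satisfies $M_m(\sigma)\le C(m+1)^4e^{152\theta m}$ for all $m\ge 1$. This has the required form if $152\theta\le a/2$.

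So $P$ satisfies \eqref{orth} for the system $\tilde\mu_j+t\sigma_j$. Each $\sigma_j$ dominates a positive multiple of $dx|_{E_j}$. Hence Lemma \ref{lem:normal} lets us make $\vec n$ normal, without changing $P$, by replacing $\sigma_j$ with a measure between $\sigma_j/2$ and $2\sigma_j$.

\emph{Case 2: $\nu$ satisfies \eqref{ang}.}
For small $h>0$ let $F_j^h$ be the union of the nondegenerate components of
\[ E_j\cap\bigcup_{i\in\mathbb Z}\bigl[(ri+j)h,\,(ri+j+\tfrac12)h\bigr]. \]
These sets are pairwise disjoint. We claim that for each $a>0$ there are $c,h_0>0$ such that, for $h<h_0$ and every positive measure $\tau$ on $\Cb$ with $|\tau|\le2$,
\begin{equation}\label{thick}
 \text{the set }\bigl\{x\in F_j^h:U^\tau(x)\le\min_{E_j}U^\tau+a/2\bigr\}\text{ has length at least }c.
\end{equation}
Otherwise there are $\tau_k\to\tau$ and $h_k\to0$ for which these lengths tend to zero. By Lemma \ref{lem:min} the set $X=\{x\in E_j:U^\tau(x)<\min_{E_j}U^\tau+a/4\}$ has positive length $|X|$. The length of $X\cap F_j^{h_k}$ tends to $|X|/(2r)$. This contradicts the convergence of the minima and the $L^1$ convergence in Lemma \ref{lem:min}.

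Applying \eqref{thick} to the zero distribution of a polynomial of degree at most $m$ gives $M_m(dx|_{F_j^h})\le e^{am}/c$. For small $h$ choose $\tilde\mu_j\in\mathcal V_j$ with support in $F_j^h$. Let $\sigma_j=w_j\,dx|_{F_j^h}$, with $w_j$ continuous and $1/2<w_j<1$. By Baire's theorem we can choose the $w_j$ so that the system $\tilde\mu_j+t\sigma_j$ is perfect.

The measures of this system are regular on the disjoint sets $F_j^h$. By Corollary \ref{cor} its zero distributions converge along $\Lambda$ to $\nu^h=\sum_j\omega_j^h$, where $\omega_j^h=\omega[\nu^h;F_j^h,q_j]$. By \eqref{thick}, with $a$ arbitrarily small, the minima of $U^{\nu^h+\omega_j^h}$ over $F_j^h$ and over $E_j$ differ by $o(1)$ as $h\to0$. Lemma \ref{lem:min} and \eqref{frost} now show that every limit point of $\nu^h$ solves \eqref{ang}. So $\nu^h\to\nu$ by Lemma \ref{lem:unique}, and $\nu^h\in\mathcal U$ for small $h$.
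\end{proof}

We can now construct the system. Choose admissible measures $\nu^{(k)}$ such that every admissible measure is a limit point of this sequence. Let $\mathcal U_k$ be the open ball of radius $1/k$ about $\nu^{(k)}$ in a metric for weak convergence. Enumerate all multi-indices.

We define systems $\vec\mu^{(k)}$, nested compact weak neighborhoods $\mathcal W_k$ of $\vec\mu^{(k)}$ with diameters tending to zero, and increasing integers $L_k$. We start from the Lebesgue measures on the sets $E_j$. At step $k$ we put $a=1/k$ and make the following choices, in this order.
\begin{enumerate}
\item Choose $t>0$ and neighborhoods $\mathcal V_j$ of $\mu_j^{(k-1)}$ so small that every system $\tilde\mu_j+t\sigma_j$ with $\tilde\mu_j\in\mathcal V_j$ and $|\sigma_j|\le2$ is interior to $\mathcal W_{k-1}$.
\item Choose $L_k>L_{k-1}$ with $C_a/t\le e^{aL_k}$.
\item Shrink $\mathcal V_j$ so that $\int p^2d\tilde\mu_j\ge(1-2^{-k})\int p^2d\mu_j^{(k-1)}$ whenever $\tilde\mu_j\in\mathcal V_j$ and $\deg p\le L_k$.
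\item Apply Proposition \ref{prop:stage} with $\mathcal U_k$, obtaining a multi-index $\vec n^{(k)}\in\Lambda$ with $|\vec n^{(k)}|\ge k$.
\end{enumerate}
Let $\mu_j^{(k)}$ be $\tilde\mu_j+t\sigma_j$ plus a very small positive measure, chosen so that the $k$th multi-index of the enumeration is also normal. Normality of these two multi-indices and the condition $\nu(P_{\vec n^{(k)}})\in\mathcal U_k$ are open conditions. We choose $\mathcal W_k\subset\mathcal W_{k-1}$ so that they hold throughout $\mathcal W_k$. By construction
\[ M_m(\mu_j^{(k)})\le e^{2m/k}\quad(m\ge L_k),\qquad M_m(\mu_j^{(k)})\le\frac{M_m(\mu_j^{(k-1)})}{1-2^{-k}}\quad(m\le L_k). \]

The systems $\vec\mu^{(k)}$ converge weakly to a system $\vec\mu$ that lies in every $\mathcal W_k$. It is perfect, and $\nu(P_{\vec n^{(k)}})\in\mathcal U_k$ for all $k$. Since $\prod_k(1-2^{-k})>1/4$, we have $M_m(\mu_j)\le4e^{2m/k}$ for $L_k\le m\le L_{k+1}$. So each $\mu_j$ is regular on $E_j$, and Theorem \ref{thm:main} is proved.

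\section{Proof of Theorem \ref{thm:entire}}\label{sec:entire}

If $\nu$ is admissible, put $\eta=\omega[\nu;[-1,1],q]$ and $\beta=\nu-\eta\ge0$. Then $\eta=\eta_\beta$ by \eqref{frost}. It remains to show that for a dense $G_\delta$ set of weights all the measures $\beta+\eta_\beta$ are limit points, for then they are admissible by Theorem \ref{thm:main}(a).

With the topology of locally uniform convergence, the weights form an open subset of a Fr\'echet space. The perfect systems are a dense $G_\delta$ subset, because each determinant is a nonzero polynomial in the moments. Fix an open neighborhood $\mathcal U$ of $\beta+\eta_\beta$ and an integer $N_0$. Consider the weights for which some $\vec n\in\Lambda$ with $|\vec n|>N_0$ is normal and has $\nu(P_{\vec n})\in\mathcal U$. They form an open set. By Baire's theorem it suffices to show that the closure of this set contains every tuple $(w_j)$ of polynomials that are positive on $[-1,1]$.

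Let $\delta>0$ be small. Let $\beta'$ be a symmetric measure of mass $1-q-\delta$, weakly close to $\beta$, with compact support in $\C\setminus\R$. For $N=|\vec n|$ choose a monic polynomial $B$, positive on $\R$, whose zero counting measures divided by $N$ tend to $\beta'$. Let $A$ be the monic orthogonal polynomial of degree $N-\deg B$ for $B\,dx$ on $[-1,1]$. Then $P=AB$ is orthogonal with respect to $dx$ to the polynomials of degree less than $\deg A=(q+\delta+o(1))N$.

Every limit point of $\nu(P)$ has the form $\nu'=\beta'+\eta'$ with $|\eta'|=q+\delta$. By Proposition \ref{prop:nec} it dominates $\omega[\nu';[-1,1],q+\delta]$. As $\beta'$ has no mass on $\R$, this equilibrium measure is $\eta'$. Condition \eqref{frost} passes to the limit, so $\eta'\to\eta_\beta$ as $\delta\to0$ and $\beta'\to\beta$. Hence we can arrange that $\nu(P)\in\mathcal U$ for large $N$.

For large $N$ we also have $n_j+\deg w_j\le\deg A$, so $P$ satisfies \eqref{orth} for the measures $w_j\,dx$. By Lemma \ref{lem:normal} an arbitrarily small polynomial perturbation of the weights makes $\vec n$ normal and keeps $P$. This completes the proof.

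\section{Proof of Theorem \ref{thm:AT}}\label{sec:AT}

We obtain $f$ as a limit of rational functions. Consider
\[ f(x)=c+\sum_{i=1}^M\frac{c_i}{s_i-x},\qquad 1<s_1<\cdots<s_M,\quad c_i\ne0. \]
Let $n\le M$ and $m\ge n$. For $X=(x_1,\ldots,x_{m+n})\in[0,1]^{m+n}$ put $W(s)=\prod_l(s-x_l)$. Take the determinant of the functions $x^k$ $(k<m)$ and $x^kf$ $(k<n)$ at the points $X$, and divide it by the Vandermonde determinant $\Delta(X)$. By the Cauchy-Binet formula and Cauchy's determinant, the result is $\pm F_n(f;X)/\prod_{i\le n}W(s_i)$, where
\begin{equation}\label{Fn}
 F_n(f;X)=\sum_{i_1<\cdots<i_n}\Delta(s_{i_1},\ldots,s_{i_n})^2\prod_{k=1}^nc_{i_k}\frac{W(s_k)}{W(s_{i_k})}.
\end{equation}

Call $f$ \emph{stable} if $F_n(f;X)\ne0$ for all $n\le M$, $m\ge n$ and $X$, with repeated points allowed. Equivalently, for these $m$ and $n$, a nontrivial combination $p_1+p_2f$ with $\deg p_1<m$ and $\deg p_2<n$ has fewer than $m+n$ zeros in $[0,1]$, counting multiplicity.

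The ratios of values of $W$ in \eqref{Fn} lie in $(0,1]$. As $m\to\infty$, all terms except the first tend to zero, uniformly in $X$ and locally uniformly in $(s_i,c_i)$. It follows that stability is an open condition on $(s_i,c_i)$, and that the $|F_n|$ then have a positive lower bound which is locally uniform in these parameters.

\emph{The building block.}
Let $h=1/H$, where $H=\prod_{i=1}^{M'}(1-x/t_i)$ and all $t_i>1$. Let $n\le M'$, $\deg p_1<m$, $\deg p_2<n$ and $p_1\neq0$. By Rolle's theorem $(p_1H)^{(n)}$ has at least $M'-n$ zeros in $(1,\infty)$, hence at most $m-1$ zeros in $[0,1]$. So $p_1H+p_2$ has at most $m+n-1$ zeros in $[0,1]$. For distinct $t_i$ this means that $h=\sum d_i/(t_i-x)$ is stable.

\emph{The inductive step.}
Suppose that $f=\hat Q/Q$, where $\hat Q$ and $Q$ are coprime monic polynomials of degree $M$ with simple zeros in $(2,\infty)$, and that $f$ and $1/f$ are stable. We start with $f=1$. Take distinct $t_i>2$ to the right of all the zeros and poles of $f$, and put
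\[ f_\epsilon(x)=f(x)+\epsilon\sum_{i=1}^{M'}\frac{d_i}{Q(t_i)^2(t_i-x)} . \]
For $n\le M$ we have $F_n(f_\epsilon;X)=F_n(f;X)+O(\epsilon)$. For $M<n\le M+M'$ the terms of lowest order in $\epsilon$ are those that contain all the old poles. In these terms the factors $Q(t_i)^2$ cancel, so
\[ F_n(f_\epsilon;X)=\epsilon^{n-M}\bigl(F_M(f;X)\,F_{n-M}(h;X)+O(\epsilon)\bigr). \]
Both estimates are uniform in $m$ and $X$, and locally uniform in the parameters. So $f_\epsilon$ is stable for small $\epsilon>0$.

The function $1/f_\epsilon$ has simple real poles close to those of $1/f$, with nearly the same residues. Its other poles are at points $t_i'=t_i+O(\epsilon)$, with principal parts
\[ \frac{\epsilon\,(-d_i+O(\epsilon))}{\hat Q(t_i)^2\,(t_i'-x)} . \]
The same estimates, applied to $1/f$ and $-h$, show that $1/f_\epsilon$ is stable. Hence $(1,f_\epsilon)$ has the AT property for all $(m,n)$ with $\min(m,n)\le M+M'$, and the step can be repeated.

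\emph{The zeros.}
Fix $n>M$ and let $M'\ge n$. Consider the space of functions $p_1+p_2f_\epsilon$ with $\deg p_1,\deg p_2<n$. For $\epsilon=0$ it consists of all $p/Q$ with $\deg p<n+M$. For $p_2=Qu$ and $p_1=-\hat Qu$, with $\deg u<n-M$, we get $\epsilon(hu+p)/Q$ with $\deg p<n+M$. So as $\epsilon\to0$ the space tends to the Chebyshev space
\[ \{(p+hu)/Q:\ \deg p<n+M,\ \deg u<n-M\}. \]
Thus $P_{(n,n)}$ tends to the monic polynomial $P$ of degree $2n$ that is orthogonal to this space on $[0,1]$. Its zeros lie in $[0,1]$. Let all $t_i$ tend to one point $R$, so that $h=(1-x/R)^{-M'}$, and then let $M'\to\infty$ along a subsequence for which $P$ converges.

We claim that at least $n-M$ zeros of $P$ tend to $1$. If not, take for $u$ the monic polynomial formed with the zeros that do. For some $b>0$ the function $P/(uQ)$ then has constant sign on $[1-b,1]$ and is bounded away from zero there. The integral of $u^2h$ over this interval is at least $h(1)$ times a fixed negative power of $M'$, while $h/h(1)$ is exponentially small on $[0,1-b]$. This contradicts $\int_0^1Puh/Q\,dx=0$.

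The limit polynomial is therefore $P_\infty=(x-1)^{n-M}A$, where $A$ is the monic orthogonal polynomial of degree $n+M$ for the weight $(1-x)^{n-M}/|Q|$. As $n\to\infty$, Proposition \ref{prop:nec} shows that $\nu(P_\infty)\to\frac12\delta_1+\eta$, where $\eta$ minimizes $I(\eta)+\frac12\int U^{\delta_1}d\eta$ among the measures of mass $1/2$ on $[0,1]$. This is the equilibrium measure for a Jacobi weight \cite[\S IV.5]{ST}, and we obtain \eqref{ATlimit}.

The error of the Hermite-Pad\'e approximant with denominator $P_\infty$ is, by orthogonality,
\[ \frac1{P_\infty(z)}\int_0^1\frac{P_\infty(x)}{z-x}\,dx=\frac{Q(z)}{(z-1)^{n-M}A(z)^2}\int_0^1\frac{(x-1)^{n-M}A(x)^2}{(z-x)Q(x)}\,dx . \]
We have $\int_0^{1/2}A^2dx\ge c\,64^{-n}$, and $|A(z)|\le2^{n+M}$ for $|z-1|\le1$. Fix a closed disk in $\{z:\mathrm{Im}\,z>0,\ |z-1|<1/1024\}$. Estimating the last integral by its imaginary part, we see that on this disk the error has modulus at least $c\,2^n$, with $c>0$ independent of $n$.

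\emph{The limit.}
At step $k$ we take $R>k+2$ to the right of all previous zeros and poles. We then choose, in this order, $n$ large, $M'$ large, distinct $t_i$ close to $R$, and $\epsilon$ small. In this way $\nu(P_{(n,n)})$ is within $1/k$ of \eqref{ATlimit}, and the error exceeds $k$ on the disk.

We take the later values of $\epsilon$ so small that these two properties persist, that the determinants for the multi-indices with entries at most $k$ stay bounded away from zero, and that the rational functions converge locally uniformly away from their poles. The limit $f$ has all the required properties.

\section{Concluding remarks}

The proof of Theorem \ref{thm:main}(a) uses the measures only through their total masses and the numbers $M_{2|\vec n|}(\mu_j)$. It therefore applies as well to measures that depend on $\vec n$, as long as these quantities are $e^{o(|\vec n|)}$.

Theorems \ref{thm:main}(b), \ref{thm:entire} and \ref{thm:AT} concern limit points. We have not determined which admissible measures can be the limit of the whole diagonal sequence, as the Jacobi-Pi\~neiro distribution is. When the sets $E_j$ are different, the regular measures constructed in Section \ref{sec:b} need not be absolutely continuous, and we do not know whether positive continuous weights always suffice. It also remains open which admissible measures occur for AT systems.

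\end{document}
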